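# An Efficient Approximation Scheme for Age-of-Information Scheduling over Unreliable Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many sources share one channel, each with its own success probability, and a scheduler minimizes the long-run weighted sum of their ages. The best general guarantee for this problem has been a factor of 2. We give an efficient polynomial-time approximation scheme. It allows arbitrary success probabilities, and a different nonlinear penalty of polynomial growth for each source. Unless P = NP, the scheme cannot be made fully polynomial and the growth condition cannot be dropped. The construction builds on the rule that Pan, Bedewy, Sun and Shroff found for a single source: wait after a success, and never after a failure.

## 1. Problem and results

There are $N$ sources. In each slot $t=1,2,\dots$ the scheduler serves at most one of them. Serving source $i$ succeeds with probability $p_i\in(0,1]$, independently of the past, and the outcome is observed. The ages satisfy $h_i(1)=1$ and

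$$h_i(t+1)=\begin{cases}1&\text{if } i \text{ succeeds in slot } t,\\ h_i(t)+1&\text{otherwise.}\end{cases}$$

Given positive nondecreasing penalties $f_i$, put

$$J(\pi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\sum_{i=1}^N \mathbb E f_i(h_i(t)),\qquad \mathrm{OPT}=\inf_\pi J(\pi).$$

The infimum is over all causal randomized policies. The *linear case* $f_i(h)=w_ih$ is the problem of Kadota et al. [2], with one slot per frame. General penalties are studied by Tripathi and Modiano [5].

### Previous results

- **Linear penalties.** Kadota et al. [2] proved
$$\mathrm{OPT}\ge L_B:=\tfrac12\Big(\sum_i\sqrt{w_i/p_i}\Big)^2+\tfrac12\sum_i w_i .$$
The stationary randomized and Max-Weight policies are 2-optimal [2, 3]; see the survey [4]. To my knowledge, no smaller ratio was known for arbitrary $p_i$. Comparison with $L_B$ cannot give one, since $\mathrm{OPT}/L_B\to2$ for a single source as $p_1\to0$.
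- **Restricted regimes.** Cyclic schedules give better constants when all loss rates are small [10]. Asymptotic optimality results for Whittle's index policy assume a fixed number of source classes and a number of channels proportional to $N$ [9].
- **Reliable channels.** When all $p_i=1$, the linear case is the data broadcast problem, which has an approximation scheme due to Kenyon, Schabanel and Young [6]. There are also schemes for recharging bandits [7] and pinwheel scheduling [8]. In all three problems the ages evolve deterministically.
- **Nonlinear penalties.** Whittle's policy is optimal for two reliable sources [5]. That paper leaves open whether it is within a constant factor in general.

### New results

Assume that for a fixed integer $d\ge1$,

$$f_i(2h)\le 2^d f_i(h)\qquad\text{for all } i,h. \tag{1}$$

This covers polynomials of degree at most $d$ with nonnegative coefficients, and nonnegative concave functions on $[0,\infty)$. Let $L$ be the input length. The $p_i$ are rationals written in binary. Each $f_i(h)$ is a rational computable in time polynomial in $L$ and $\log h$.

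**Theorem 1 (main result).** Under (1), for every $\varepsilon>0$ a deterministic algorithm computes, in time $F_d(\varepsilon)\,\mathrm{poly}(L)$, a randomized finite-state policy $\pi$ with
$$J(\pi)\le(1+\varepsilon)\,\mathrm{OPT}.$$
It also computes OPT within a factor $1\pm\varepsilon$. The policy's expected time per slot obeys the same bound. One can take $F_d(\varepsilon)=\exp\exp(\mathrm{poly}(1/\varepsilon))$ in general, and $\exp(\mathrm{poly}(1/\varepsilon))$ in the linear case.

The constants are too large for practical use. One component of the scheme, however, is simple and is nearly optimal on its own when no source dominates.

**Theorem 2.** In the linear case let $\alpha_i=\sqrt{w_i/p_i}$, $\alpha=\sum_i\alpha_i$ and $\kappa=\sum_i(\alpha_i/\alpha)^2$. The explicit policy of Section 3 has cost at most $(1+2\sqrt\kappa+2\kappa)L_B$.

The limits of approximation follow from a recent theorem on pinwheel scheduling [11].

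**Theorem 3.** Suppose P ≠ NP. The following hold even when all $p_i=1$.

(a) In the linear case, OPT has no fully polynomial approximation scheme.

(b) For exponential penalties $f_i(h)=w_iB^h$, with $B$ part of the input, OPT cannot be approximated within any constant factor in polynomial time.

### Method

Pan et al. [1] analyze one source on an unreliable channel by *epochs*, the periods between successful deliveries. They show that all waiting belongs at the start of an epoch. The retransmissions then merge into a single random delay.

We give every source a private virtual channel on which it follows a policy of this form. The law of its epoch length then does not depend on $p_i$. Merging the virtual channels makes a group of lightly loaded unreliable sources behave almost like a periodic schedule (Section 3).

Consequently, such a group can be replaced by any slower group of the same load, however its slots are distributed in time (Section 5). Linear grouping, as in bin packing [12], then leaves a constant number of sources. Their time scales may be exponentially far apart, which we handle with random clocks (Section 6).

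The ideas of scheduling a group inside the slots reserved for it, and of inserting a few extra slots, appear in [6].

## 2. Stationary runs

A *run* is a stationary process $(A_t,Y_t)_{t\in\mathbb Z}$, with $A_t\in\{0,\dots,N\}$ and $Y_t\in\{0,1\}$, such that

$$\mathbb P\big(Y_t=1\mid A_t,(A_s,Y_s)_{s<t}\big)=p_{A_t}.$$

Action $0$ means idling, and $p_0=0$. In a run, define

$$h_i=\min\{s\ge1:A_{-s}=i,\ Y_{-s}=1\}\in\mathbb N\cup\{\infty\},\qquad \nu_i=\mathbb P(A_0=i).$$

The *cost* of the run is $\sum_i\mathbb Ef_i(h_i)$, where $f_i(\infty)=\sup f_i$.

**Lemma 4.** For every policy $\pi$ there is a run of cost at most $J(\pi)$.

*Proof.* Pad the trajectory of $\pi$ with idle slots at times $t\le0$, and shift it by a uniform time in $\{1,\dots,T\}$. The sequence space is compact, so these laws have a weak limit point as $T\to\infty$. The limit is stationary.

For any function $\phi$ of $A_0$ and finitely many earlier coordinates, the identity $\mathbb E[(Y_0-p_{A_0})\phi]=0$ passes to the limit. So the limit is a run.

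For fixed $s$, the function $\sum_i f_i(\min(h_i,s))$ depends on finitely many coordinates. Its limiting mean is therefore at most $J(\pi)$. Let $s\to\infty$. ∎

If $\nu_i>0$, let $\tau_i$ be the time to the next success of $i$, conditioned on a success of $i$ in slot $0$. Stationarity gives $\mathbb P(h_i=s)=p_i\nu_i\,\mathbb P(\tau_i\ge s)$. Hence, for finite $s$,

$$\mathbb P(h_i=s)\text{ is nonincreasing in } s\text{ and is at most } p_i\nu_i,\qquad\text{with }\sum_i\nu_i\le1. \tag{2}$$

If $h_i<\infty$ almost surely, summing over $s$ gives

$$\mathbb E\tau_i=\frac1{p_i\nu_i},\qquad \mathbb P(h_i>v)=\frac{\mathbb E(\tau_i-v)^+}{\mathbb E\tau_i},\qquad \mathbb Eh_i=\frac{\mathbb E\tau_i^2}{2\,\mathbb E\tau_i}+\frac12, \tag{3}$$

where $v\ge0$ is an integer.

Finally, let $Z(s)$ be the sum of a stationary sequence over slots $-s,\dots,-1$. For convex $\psi$ and any integer $r\ge1$, Jensen's inequality gives

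$$\mathbb E\,\psi\big(Z(rs)/r\big)\le\mathbb E\,\psi\big(Z(s)\big). \tag{4}$$

## 3. The multiplexer

Let $G$ be a set of sources. Give each a *scale* $n_i>0$ and a *share*

$$u_i=\frac1{p_in_i}.$$

The share is the fraction of slots needed for one success every $n_i$ slots. Write $\mu=u(G)=\sum_{i\in G}u_i$, and fix an integer $K\ge1$.

In a virtual continuous time, the sources move independently through phases $1,\dots,K$.

- **Wait after a success.** In a phase $k<K$, source $i$ is silent and moves to phase $k+1$ at rate $K/n_i$.
- **Do not wait after a failure.** In phase $K$, it issues requests at rate $Ku_i$. A request succeeds with probability $p_i$, which sends the source to phase 1. After a failure it stays in phase $K$.

The *multiplexer* serves the requests in order, one per slot offered to it. It uses the actual channel outcome as the outcome of the request.

Since $Ku_ip_i=K/n_i$, the whole retransmission stage is one more exponential phase with the same mean as the others. In equilibrium the phases are therefore independent and uniform, and source $i$ issues requests at mean rate $u_i$.

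Observed at request times, the system is an irreducible finite Markov chain. Its stationary law is the equilibrium law weighted by the request rates. That is, the requester is $j$ with probability $u_j/\mu$, and the other phases are independent and uniform. We start from this law, so the multiplexer generates a run on $G$. Simulating it takes fewer than $K$ silent phase changes per request on average.

**Lemma 5.** In this run, $\mathbb E\tau_i=\mu n_i$ and

$$\eta_i^2:=\frac{\operatorname{Var}\tau_i}{(\mu n_i)^2}\le\frac1K+K\sum_{j\in G}\Big(\frac{u_j}{\mu}\Big)^2+\frac1{\mu n_i}. \tag{5}$$

The age $H_i$ of source $i$ in this run satisfies, for integers $v\ge0$,

$$\mathbb P(H_i>v)\le\Big(1-\frac v{\mu n_i}\Big)^++\eta_i . \tag{6}$$

*Proof.* Consider one epoch of $i$. Let $\ell$ be its virtual length and $X$ the number of requests that $i$ makes in it.

The length $\ell$ is a sum of $K$ independent exponentials, so $\mathbb E\ell=n_i$ and $\operatorname{Var}\ell=n_i^2/K$. The count $X$ is geometric, with mean $u_in_i$ and variance at most $u_i^2n_i^2$. Since $\mathbb E[\ell\mid X]$ equals a constant plus $X/(Ku_i)$, we have $\operatorname{Cov}(X,\ell)\le u_in_i^2/K$.

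The other sources begin the epoch in equilibrium. They are independent of each other and of $(X,\ell)$. Let $Z_j$ count the requests of $j\ne i$ during the epoch, so that $\tau_i=X+\sum_{j\neq i}Z_j$. Then $\mathbb E[Z_j\mid\ell]=u_j\ell$, which gives $\mathbb E\tau_i=\mu n_i$.

Given any past, source $j$ requests at rate at most $Ku_j$. Counting pairs of requests,

$$\mathbb E[Z_j(Z_j-1)\mid\ell]\le2\int_0^\ell u_j\cdot Ku_j(\ell-t)\,dt=Ku_j^2\ell^2 .$$

Thus $\operatorname{Var}(Z_j\mid \ell)\le u_j\ell+(K-1)u_j^2\ell^2$. Also $(K-1)\mathbb E\ell^2\le Kn_i^2$. The law of total variance gives

$$\begin{aligned}\operatorname{Var}\tau_i&\le\mu n_i+Kn_i^2\sum_{j\ne i}u_j^2+\operatorname{Var}\big(X+(\mu-u_i)\ell\big)\\&\le\mu n_i+Kn_i^2\sum_{j\ne i}u_j^2+u_i^2n_i^2+\frac{\mu^2n_i^2}K .\end{aligned}$$

This proves (5). Inequality (6) follows from (3) and $(\tau_i-v)^+\le(\mu n_i-v)^++|\tau_i-\mu n_i|$. ∎

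**Proof of Theorem 2.** Run the multiplexer on all sources with $u_i=\alpha_i/\alpha$. Then $\mu=1$ and $\sum_iw_in_i=\alpha^2$. Starting from ages $1$ can only lower the cost. By (3) and (5),

$$J\le\frac{\alpha^2}2\Big(1+\frac1K+K\kappa\Big)+\sum_iw_i .$$

Since $\sum_iw_i\le\kappa\alpha^2$, we get $J-L_B\le\frac{\alpha^2}2\big(1/K+(K+1)\kappa\big)$. Take $K=\lceil\kappa^{-1/2}\rceil$ and use $\alpha^2/2\le L_B$. ∎

## 4. Normalization and rounding

We now begin the proof of Theorem 1.

**Lemma 6.** In polynomial time we can multiply all penalties by a common constant, and find scales $n_i\in\{1,2,4,\dots\}$, such that the shares $u_i=1/(p_in_i)$ satisfy

$$f_i(n_i)\le u_i,\qquad\sum_iu_i\le4,\qquad\mathrm{OPT}\ge\tfrac12 .$$

*Proof.* For $\lambda\ge\lambda_0:=\sum_if_i(1)$, let $n_i$ be the largest power of two with $p_in_if_i(n_i)\le\lambda$. Then $f_i(n_i)\le\lambda u_i$ and $f_i(2n_i)>\lambda u_i/2$. By (2), in every run,

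$$\mathbb Ef_i(h_i)\ge\frac{\lambda u_i}2\,(1-2n_ip_i\nu_i)=\lambda\Big(\frac{u_i}2-\nu_i\Big).$$

So if $\sum_iu_i>4$, Lemma 4 gives $\mathrm{OPT}\ge\lambda$. Also $\mathrm{OPT}\ge\lambda_0$.

Start at $\lambda_0$ and double $\lambda$ until $\sum_iu_i\le4$. The final value satisfies $\lambda\le2\,\mathrm{OPT}$. Divide the penalties by it.

The search stops at the latest when all $n_i\ge N/p_i$. By (1) this takes $O(dL)$ doublings. Each $n_i\le\lambda/(p_if_i(1))$ has polynomially many bits. ∎

Take $\varepsilon\le\frac12$ to be a power of $\frac12$, and set

$$R=\varepsilon^{-2},\qquad M=R^d,\qquad\delta=\varepsilon/M,\qquad b_i=\max(1,\delta n_i).$$

All of these are powers of two, and $R\le M\le1/\delta$. Define the *rounded penalty* $g_i(h)$ to be

$$f_i\big(\min\{b_i\lceil h/b_i\rceil,\ Rn_i\}\big)\quad\text{rounded up to a multiple of }\varepsilon u_i .$$

It is nondecreasing, and

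$$f_i(\min\{h,Rn_i\})\le g_i(h)\le Mu_i .$$

It also satisfies (1), because $\lceil kx\rceil\le k\lceil x\rceil$ for positive integers $k$. We can write

$$g_i(h)=u_i\sum_{0\le k<Rn_i/b_i}c_{ik}\,\mathbf 1\{h>kb_i\},\qquad c_{ik}\in\varepsilon\mathbb Z_{\ge0},\quad\sum_kc_{ik}\le M. \tag{7}$$

The *rounded cost* of a run is $\sum_i\mathbb Eg_i(h_i)$.

**Lemma 7.** The rounded cost of a run exceeds its cost by at most $5\varepsilon$.

*Proof.* Rounding the values adds at most $\varepsilon\sum_iu_i\le4\varepsilon$.

Rounding the argument up matters only if $b_i=\delta n_i>1$. By (2), each block $(kb_i,(k+1)b_i]$ then has probability at most $\delta\nu_i/u_i$. The increases of $f_i$ across the blocks up to $Rn_i$ sum to at most $Mu_i$. So this step adds at most $\delta M\nu_i=\varepsilon\nu_i$ for source $i$, and at most $\varepsilon$ in total. ∎

If $n_i\ge1/\delta$, then $b_i=\delta n_i$, and we call the vector $(c_{ik})_{0\le k<R/\delta}$ the *shape* of $i$. There are at most $(1+1/\delta)^{R/\delta}$ shapes.

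In the linear case there are at most $R/\delta^2$ shapes. Indeed, with $x_i=f_i(n_i)/u_i$, the shape is determined by the $R/\delta$ numbers $g_i(k\delta n_i)/u_i=\varepsilon\lceil k\delta x_i/\varepsilon\rceil$. Each is monotone in $x_i$ and takes at most $1/\delta$ values.

Let $S\ge1$ be the least power of two that is at least the number of shapes present. Set

$$m=\delta/S,\qquad\gamma=\delta^4m^2,\qquad K=\delta^{-2}.$$

A source is *small* if $u_i\le\gamma$, and *large* otherwise. A small source has $n_i\ge1/\gamma\ge1/\delta$, so it has a shape.

## 5. Reduction to a constant number of sources

In this section and the next, a source is any triple $(p_i,n_i,g_i)$ with $n_i$ a power of two and $g_i$ of the form (7).

Take a run, a set $G$ of its sources, and a new set $G'$. To *replace $G$ by $G'$*, offer every slot in which the run serves $G$ to an independent multiplexer on $G'$. All other slots are unchanged.

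Formally, number the $G$-slots $0,1,\dots$ from time $0$ forward and $-1,-2,\dots$ backward. Put step $k$ of the multiplexer's run in $G$-slot $k$. A time shift reindexes the multiplexer by an amount independent of it, so the new process is stationary. Every service still has the correct conditional success probability, so the new process is a run.

If a finite-state controller generates the old run, then one generates the new run. It operates the multiplexer, and it simulates the outcomes of the removed sources with private coins.

**Lemma 8 (replacement).** Let $G$ and $G'$ be nonempty sets of small sources of one common shape. Suppose that

$$\max_{i\in G}n_i\le\min_{i\in G'}n_i\qquad\text{and}\qquad u(G')\le\min\{u(G)+\gamma,\ 2m\}.$$

Then replacing $G$ by $G'$ in any run increases the rounded cost by at most $6\varepsilon m$.

*Proof.* Put $n=\max_{i\in G}n_i$ and $\mu=u(G')$. Let $V(s)$ be the number of $G$-slots among $-s,\dots,-1$. Fix $\theta=k\delta<R$. All the window lengths $\theta n_i$ and $\theta n$ are integers. We compare both groups with the quantity

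$$\Phi=\mathbb E\big(\mu-V(\theta n)/n\big)^+ .$$

*The old group.* Let $D_i(s)$ count the successes of $i\in G$ in slots $-s,\dots,-1$. Apply (4) with $r=n/n_i$, and use $u_in_i=1/p_i$:

$$u_i\,\mathbb P(h_i>\theta n_i)=\mathbb E\big(u_i-u_iD_i(\theta n_i)\big)^+\ge\mathbb E\Big(u_i-\frac{D_i(\theta n)}{p_in}\Big)^+ .$$

Next,

$$\sum_{i\in G}\frac{D_i(\theta n)}{p_i}-V(\theta n)=\sum_{-\theta n\le t<0,\ A_t\in G}\Big(\frac{Y_t}{p_{A_t}}-1\Big)$$

is a sum of $\theta n$ martingale differences. Each has variance at most $\max_{i\in G}1/p_i\le\gamma n$. So the sum has expected absolute value at most $n\sqrt{R\gamma}$.

Sum the previous inequality over $G$, using $\sum x_i^+\ge(\sum x_i)^+$ and $u(G)\ge\mu-\gamma$. This gives

$$\sum_{i\in G}u_i\,\mathbb P(h_i>\theta n_i)\ge\Phi-\gamma-\sqrt{R\gamma}\ge\Phi-2\delta m. \tag{8}$$

*The new group.* For $i\in G'$, we have $h_i>s$ exactly when $H_i>V(s)$. Here $H_i$ is the age in the multiplexer's own run, and it is independent of $V$. Apply (6), and then (4) with $r=n_i/n$:

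$$\mathbb P(h_i>\theta n_i)\le\mathbb E\Big(1-\frac{V(\theta n_i)}{\mu n_i}\Big)^++\eta_i\le\frac\Phi\mu+\eta_i .$$

All shares are at most $\gamma$, and $1/n_i\le u_i$. So (5) gives $\eta_i^2\le1/K+2K\gamma/\mu$. Therefore $\mu\eta_i\le\mu/\sqrt K+\sqrt{2K\gamma\mu}\le4\delta m$, and

$$\sum_{i\in G'}u_i\,\mathbb P(h_i>\theta n_i)\le\Phi+4\delta m. \tag{9}$$

Subtract (8) from (9), multiply by the common coefficient $c_k$, and sum over $k$. By (7), the increase is at most $6\delta mM=6\varepsilon m$. The ages of all other sources are unchanged. ∎

### The kernel

For each shape, list its small sources in order of nondecreasing scale. Cut the list greedily into consecutive nonempty groups $G_0,\dots,G_r$. Every group has share less than $m+\gamma$, and every group except possibly the last has share at least $m$.

For $1\le j\le r$, create a set $W_j$ of $m/\gamma$ identical virtual sources of this shape. Each has share $\gamma$, scale $n=\min_{i\in G_j}n_i$, and success probability $1/(\gamma n)\le1$.

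The *kernel* consists of the large sources and all the virtual sources. Since $u(W_j)=m\le u(G_{j-1})$, its total share is at most $4$. Each of its sources has share at least $\gamma$, so it has at most $4/\gamma$ sources.

**Lemma 9.**

(a) Every run of the original instance yields a run of the kernel whose rounded cost is larger by at most $24\varepsilon$.

(b) Every run of the kernel yields, by replacements, a run of the original instance whose rounded cost is larger by at most $26\varepsilon$.

*Proof.* (a) For each shape, delete $G_r$ and idle in its slots. Then replace $G_{j-1}$ by $W_j$ for $j=1,\dots,r$. Lemma 8 applies each time, and there are at most $4/m$ replacements in all.

(b) Replace each $W_j$ by $G_j$. By Lemma 8 this adds at most $24\varepsilon$. Leave the groups $G_0$ unserved. Their total rounded cost is at most $S\cdot2m\cdot M=2\varepsilon$. ∎

## 6. Solving the kernel

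The scales may be exponential in $L$, so we cannot use the ages as states. We count the ticks of random clocks instead.

Let $Q=R/\delta^3$. In every slot, the clock of kernel source $i$ ticks with probability $q_i=\min(1,Q/n_i)$, independently of the past and of everything else in that slot. A counter $z_i\in\{0,\dots,RQ\}$ is reset to $0$ after a success of $i$. Otherwise it increases by one at each tick, until it reaches $RQ$. Define

$$c(z)=\sum_iu_i\sum_kc_{ik}\,\mathbf 1\{z_i\ge q_ikb_i\}.$$

Every threshold $q_ikb_i$ is an integer at most $RQ$.

**Lemma 10.** In any jointly stationary run of the kernel with clocks, $\mathbb Ec(z)$ differs from the rounded cost by at most $6\varepsilon$. The actions may depend on past ticks.

*Proof.* Fix $i$ and $s=kb_i$. If $q_i=1$ or $s=0$, the events $\{z_i\ge q_is\}$ and $\{h_i>s\}$ coincide.

Otherwise $n_i>Q$. Let $-T$ be the slot of the $(q_is)$-th most recent tick before time $0$. Then $\{z_i\ge q_is\}=\{h_i>T\}$. The variable $T$ is a sum of independent geometric variables, with

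$$\mathbb ET=s,\qquad\operatorname{Var}T\le s/q_i\le\delta^3n_i^2 .$$

The events $\{h_i>T\}$ and $\{h_i>s\}$ can differ only if $|T-s|>\delta n_i$ or $s-\delta n_i<h_i\le s+\delta n_i$. By Chebyshev's inequality and (2), this has probability at most $\delta+2\delta\nu_i/u_i$. This union bound needs no independence between $T$ and $h_i$.

The total difference is at most $M\delta\sum_i(u_i+2\nu_i)\le6\varepsilon$. ∎

The counters form a finite controlled Markov chain, with explicit rational transition probabilities $P(z'\mid z,a)$. Let $\Lambda$ be the value of its occupation-measure linear program [14]:

$$\begin{aligned}\text{minimize }&\sum_{z,a}c(z)\,x(z,a)\\ \text{subject to }&x\ge0,\quad\sum_{z,a}x(z,a)=1,\\ &\sum_ax(z',a)=\sum_{z,a}x(z,a)P(z'\mid z,a)\quad\text{for all }z'.\end{aligned}$$

Adjoining independent clocks to any kernel run makes the law of $(z,A_0)$ feasible. Conversely, a feasible $x$ defines a controller: draw the initial state from the $z$-marginal of $x$, and in state $z$ choose $a$ with probability proportional to $x(z,a)$. This process is stationary, so it extends to a run on $\mathbb Z$.

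Take a policy of cost at most $\mathrm{OPT}+\varepsilon$ and apply Lemmas 4, 7, 9(a) and 10 in turn. This gives

$$\Lambda\le\mathrm{OPT}+36\varepsilon. \tag{10}$$

In the other direction, apply Lemmas 10 and 9(b) to an optimal $x$. This gives a finite-state *main controller* for the original sources, whose run satisfies

$$\sum_i\mathbb Eg_i(h_i)\le\Lambda+32\varepsilon. \tag{11}$$

## 7. Proof of Theorem 1

It remains to control ages above $Rn_i$, where $g_i$ stops growing. Below, $C$ denotes constants that depend only on $d$.

**The policy.** Independently in each slot, with probability $1-\varepsilon$, execute one step of the main controller. Otherwise make the slot a *backup slot*. In a backup slot, serve $i$ with probability $u_i/4$ and idle with the remaining probability. The main controller is paused during backup slots and ignores their outcomes.

Extend this process stationarily to negative times. Since the actual ages start at $1$, the extension can only increase them. Let $h_i'$ be the age counting only main successes, and $e_i$ the age counting only backup successes. The age of $i$ is $\min(h_i',e_i)$. Considering whether $e_i\le Rn_i$ shows that

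$$f_i(\min(h_i',e_i))\le g_i(h_i')+f_i(e_i)\mathbf 1\{e_i>Rn_i\}. \tag{12}$$

**The backup term.** The variable $e_i$ is geometric with parameter $\varepsilon/(4n_i)$. By (1) and $f_i(n_i)\le u_i$,

$$\mathbb E\big[f_i(e_i)\mathbf 1\{e_i>Rn_i\}\big]\le u_i\sum_{k\ge0}\big(2^{k+1}\varepsilon^{-2}\big)^d\exp\Big(-\frac{2^k}{4\varepsilon}\Big)\le C\varepsilon u_i. \tag{13}$$

The last step uses $e^{-y}\le(2d+1)!\,y^{-2d-1}$.

**The main term.** Let $h_i$ be the age in the main controller's own run. We claim that

$$\mathbb Eg_i(h_i')\le(1+C\varepsilon)\,\mathbb Eg_i(h_i). \tag{14}$$

Going backward from time $0$, let $\xi_1,\xi_2,\dots$ count the backup slots met before each successive main slot. They are independent of each other and of $h_i$, with $\mathbb P(\xi_k=y)=(1-\varepsilon)\varepsilon^y$. Put $B_k=\xi_1+\dots+\xi_k$. Then $h_i'=h_i+B_{h_i}$.

By (2), the law of $h_i$ is a mixture of uniform laws on sets $\{1,\dots,r\}$ and an atom at $\infty$. The atom contributes equally to $\mathbb Eg_i(h'_i)$ and $\mathbb Eg_i(h_i)$. So it suffices to prove (14) for each uniform law.

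Let $\Gamma=\sum_{k\le r}g_i(k)$ and $y=B_r/r$. By (1),

$$\Gamma\ge\tfrac r2\,g_i(\lceil r/2\rceil)\ge2^{-d-1}r\,g_i(r),\qquad g_i(r+B_r)\le2^d(1+y)^dg_i(r).$$

The integers $k+B_k$, for $1\le k\le r$, are distinct and at most $r+B_r$. Therefore

$$\sum_{k\le r}g_i(k+B_k)\le\Gamma+B_r\,g_i(r+B_r)\le\Gamma\big(1+2^{2d+1}y(1+y)^d\big).$$

By Jensen's inequality, $\mathbb E[y(1+y)^d]\le\mathbb E[\xi_1(1+\xi_1)^d]\le C\varepsilon$. This proves (14).

**The guarantee.** Combining (11)–(14),

$$\mathrm{OPT}\le J(\pi)\le(1+C\varepsilon)(\Lambda+32\varepsilon)+C\varepsilon .$$

Together with (10) and $\mathrm{OPT}\ge\frac12$, this gives $J(\pi)\le(1+C\varepsilon)\mathrm{OPT}$ and $|\Lambda-\mathrm{OPT}|\le C\varepsilon\,\mathrm{OPT}$. Running the construction with $\varepsilon$ smaller by a constant factor gives the stated accuracy.

**Running time.** Normalizing, rounding and grouping take time polynomial in $L$, $1/\delta$ and $S$. The kernel has at most $4/\gamma=4S^2\delta^{-6}$ sources. So the linear program has at most $(4/\gamma+1)(RQ+1)^{4/\gamma}$ variables, and its coefficients have $\mathrm{poly}(L,1/\gamma)$ bits.

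We have $S\le\exp(\mathrm{poly}(1/\varepsilon))$ in general, and $S\le\mathrm{poly}(1/\varepsilon)$ in the linear case. Polynomial-time linear programming gives the stated bounds.

In each slot the policy makes at most one table lookup, one update of the counters and one multiplexer step. All its probabilities are rational and can be sampled exactly within the stated expected time. ∎

**Corollary 11.** For arbitrary nondecreasing penalties with $0\le f_i\le w_i$, additive error $\varepsilon\sum_iw_i$ is achievable in time $F_1(\varepsilon/2)\,\mathrm{poly}(L)$. This includes weighted age-violation probabilities.

*Proof.* The penalties $w_i+f_i$ satisfy (1) with $d=1$, and their optimum is at most $2\sum_iw_i$. Apply Theorem 1 with accuracy $\varepsilon/2$. ∎

## 8. Proof of Theorem 3

A list of positive integers $a_1,\dots,a_N$ is *feasible* if one task can be assigned to each integer time so that every $a_i$ consecutive times contain task $i$. Kobayashi, Lin and Swernofsky [11] proved that feasibility is NP-complete even when $\sum_i1/a_i=1$ and the $a_i$ are written in unary. Take such a list. Put $a=\max_ia_i$, so that $N\le a$, and set all $p_i=1$.

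**(a)** We choose weights that reward exact periods, an idea from [13]. Let

$$f_i(h)=h/a_i^2,\qquad c^*=\tfrac12\Big(1+\sum_ia_i^{-2}\Big)\le1 .$$

A feasible schedule gives source $i$ average age at most $(a_i+1)/2$. So if the list is feasible, $\mathrm{OPT}\le c^*$.

Suppose the list is infeasible. By (3), any run of finite cost has cost

$$c^*+\tfrac12\mathbb P(A_0=0)+\sum_i\frac{\nu_i\,\mathbb E(\tau_i-a_i)^2}{2a_i^2}.$$

Call a slot *bad* if it is idle, or if it serves some $i$ whose previous or next service is not exactly $a_i$ slots away. Then

$$\mathbb P(\text{bad})\le\mathbb P(A_0=0)+2\sum_i\nu_i\mathbb P(\tau_i\ne a_i),$$

so the cost is at least $c^*+\mathbb P(\text{bad})/(4a^2)$.

We claim that every window of $a^2$ slots contains a bad slot. Otherwise, each task present in the window occupies exactly one residue class modulo $a_i$ there. If some task were absent, counting slots would give

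$$a^2\le a^2(1-1/a)+N-1<a^2 .$$

So all tasks are present. Their residue classes are disjoint in the window, and hence on all of $\mathbb Z$, because $\operatorname{lcm}(a_i,a_j)\le a^2$. They form a feasible schedule, a contradiction.

Thus $\mathbb P(\text{bad})\ge a^{-2}$, and Lemma 4 gives $\mathrm{OPT}\ge c^*+1/(4a^4)$. A fully polynomial scheme would distinguish the two cases in polynomial time.

**(b)** Let $f_i(h)=B^{h-a_i}$ with $B>1$. If the list is feasible, $\mathrm{OPT}\le N$.

If it is infeasible, then in any $a^N+1$ consecutive slots some age $h_i$ exceeds $a_i$. Otherwise an age vector would repeat, and the resulting cycle would give a feasible schedule. So $\mathrm{OPT}\ge B/(a^N+1)$.

A value of $B$ with polynomially many bits makes the gap between the two cases exceed any given constant. ∎
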